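\documentclass[onecolumn,amsmath,amssymb,prd]{revtex4-1}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cd}{c_{\rm d}}
\newcommand{\Lu}{L_{\rm u}}
\newcommand{\om}{\omega_{\rm max}}
\newcommand{\Gm}{\Gamma_{\rm max}}

\begin{document}

\title{On the nonexistence of large steady-state black hole analogues\\ in finite quasi-one-dimensional Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flowing condensate with a single sonic horizon between two hard walls, for which simulations have shown irregular lifetimes and windows of dynamical stability. For every monotone sound-speed profile, we prove within Bogoliubov theory that the windows end: beyond a finite length $L$ of the supersonic region the black hole is unstable, whatever the length of the subsonic region. We derive the large-size lifetime in closed form. It scales as $L/\ln L$ and doubles at a periodic sequence of resonant lengths. Although every growth rate tends to zero, their sum has a nonzero limit, which we express exactly through the Hawking spectrum and the pair production at the downstream wall. We also give exact stability and instability criteria at finite size.
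\end{abstract}

\maketitle

\section{Introduction}

Hawking's prediction that black holes radiate \cite{Hawking} has a counterpart in transonic fluids \cite{Unruh}, and this counterpart has been observed in elongated Bose-Einstein condensates \cite{Nova,Kolobov}. Its theory is usually formulated on an infinite line, where the radiation leaves for good \cite{Macher,Recati,Larre}. A real condensate has ends, and what the horizon emits can come back.

Holanda Ribeiro, Baak, and Fischer \cite{HBF} introduced a simple model of this situation, in which a source and a drain sustain a flow with one horizon between two hard walls. Solving the mode equations numerically, they found dynamical instabilities for most parameters, together with windows in which the black hole is a true steady state. Their lifetimes vary irregularly with the size and the Mach numbers, and they could identify no law for them. They also noted that the infinite system is stable. This leaves open whether steady states survive in long condensates, and how the infinite system is approached.

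Stable and unstable regions had been found earlier for flows on a ring \cite{Garay}. Barcel\'o \emph{et al.} \cite{Barcelo} found numerically that an isolated step horizon is stable, and pointed out that a wall in the supersonic region can change this. Most is known about the open black hole laser \cite{Corley}. Its growth rates have been related to the Bogoliubov coefficients of its two horizons and to the golden rule \cite{Coutant,Finazzi}, and its thresholds are known for step profiles \cite{Michel}. In the laser, however, a trapped negative-energy mode has a continuum to radiate into. In a closed box it grows only if it resonates with a discrete partner, and we shall see that a box can be stable with arbitrarily many negative-energy modes. To exclude steady states, one has to exclude that all these resonances are missed at once.

In the following we do this for the model of Ref.~\cite{HBF} and for its extension to any monotone profile. We prove three results for long condensates. The first is the lifetime law \eqref{law}. The second is the sum rule \eqref{sumrule}, which gives the distribution of the growth rates over frequency with no assumption of weak pair production or random phases. The third is that no steady state exists above a finite supersonic length (Sec.~\ref{end}). To our knowledge none of the three has been obtained before. We borrow from Kulikovskii \cite{Kulikovskii} the description of a long system by waves reflected between its ends. From the theory of quantum graphs \cite{Kottos,Barra} we take the secular determinant and the study of its zeros by averaging along the real axis.

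\section{The model}

We set $\hbar=m=1$ and take the upstream sound speed as the unit of velocity. The condensate has constant density and velocity $v$ and fills $-\Lu<x<L$, of length $\ell=\Lu+L$. Its fluctuations obey \cite{HBF}
\begin{equation}
i\partial_t\psi=\left(-\tfrac12\partial_x^2-iv\partial_x\right)\psi+c^2(x)(\psi+\psi^*),\qquad \psi(-\Lu)=\psi(L)=0. \label{bdg}
\end{equation}
The sound speed $c(x)$ is any nonincreasing function with $c=1$ for $x<-d$, $c>\cd$ for $x<0$, and $c=\cd$ for $x>0$. Here $0<\cd<v<1$ and $0\le d<\Lu$. The step of Ref.~\cite{HBF} is the case $d=0$, with Mach numbers $\mathfrak m_{\rm u}=v$, $\mathfrak m_{\rm d}=v/\cd$ and lengths $\ell_1=2\Lu$, $\ell_2=2L$. We define
\begin{equation}
V(x)=4[c^2(x)-v^2],\qquad \kappa=2\sqrt{1-v^2},\qquad q=2\sqrt{v^2-\cd^2}.
\end{equation}
Unless stated otherwise, $v$ and the profile are fixed, and $C$ and $\mu$ denote positive constants independent of the lengths.

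In Nambu form the modes solve $\omega\sigma_3\Phi=H\Phi$, with $H=-\partial_x^2/2-iv\sigma_3\partial_x+c^2(1+\sigma_1)$. The spectrum is discrete and symmetric under $\omega\to\omega^*$ and $\omega\to-\omega^*$. We call the black hole stable if the spectrum is real. We write $\Gamma=\im\omega$ and define the lifetime, as in Ref.~\cite{HBF}, by $\tau=1/(2\Gm)$, where $\Gm$ is the largest growth rate.

All nonreal frequencies lie in a fixed disk. For such a frequency, $(\Phi,H\Phi)=\omega(\Phi,\sigma_3\Phi)$ forces both real inner products to vanish, which gives $\|\Phi'\|\le2v\|\Phi\|$. Then $\omega\|\Phi\|^2=(\Phi,\sigma_3H\Phi)$ yields
\begin{equation}
|\omega|\le4v^2+2<6. \label{disk}
\end{equation}

\section{Field modes}

\subsection{Plane waves and walls}

We write $\psi=A+iB$ and give $A$ and $B$ the time dependence $e^{-i\omega t}$. With $\mathcal D=-i\omega+v\partial_x$, Eq.~\eqref{bdg} becomes
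\begin{equation}
\mathcal DA=-\tfrac12B'',\qquad \mathcal DB=\tfrac12A''-2c^2A. \label{AB}
\end{equation}
For $\omega\ne0$, the variables $J=B'/2+vA$ and $E=vJ-i\omega B/2$ turn this into
\begin{equation}
A''=VA+4E,\qquad J'=i\omega A,\qquad E'=i\omega(2vA-J), \label{system}
\end{equation}
with $A=E-vJ=0$ at the walls. We also use Eq.~\eqref{system} at $\omega=0$.

In a uniform region a plane wave has $(A,A',J,E)=e^{ikx}(1,ik,u,u(2v-u))$, where $u=\omega/k$ is a root of
\begin{equation}
Q(u)=4u^2[(u-v)^2-c^2]-\omega^2.
\end{equation}
This is the Bogoliubov relation $\varpi^2=k^2(c^2+k^2/4)$ for the comoving frequency $\varpi=\omega-vk$. Near $\omega=0$ the downstream roots are
\begin{equation}
p_{1,2}=\frac{\omega}{v\pm\cd}+O(\omega^3),\qquad
p_{3,4}=\mp(q-\alpha\omega^2)-\frac{v\omega}{v^2-\cd^2}+O(\omega^3),\qquad
\alpha=\frac{8(2v^2+\cd^2)}{q^5}. \label{roots}
\end{equation}
The upstream roots are $k_{\rm in}\simeq\omega/(v+1)$, $k_{\rm out}\simeq\omega/(v-1)$, and the evanescent pair $k_{\rm w}\simeq i\kappa$, $k_{\rm e}\simeq-i\kappa$. In each region the four vectors $(1,ik,u,u(2v-u))$ are analytic and linearly independent at $\omega=0$.

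At other real frequencies, roots merge only where the group velocity $v_g=\dd\omega/\dd k$ vanishes. This happens downstream, at $\omega=\pm\om$. For $0<\omega<\om$ all four $p_j$ are real, and $p_2,p_4$ have negative norm ($\varpi<0$). These two become evanescent above $\om$.

Off the real axis, roots merge at only finitely many frequencies. We can therefore continue the labels to a strip
\begin{equation}
\Sigma=\{|\re\omega|\le8,\ 0\le\Gamma\le\eta\}
\end{equation}
with small $\eta>0$. No root is real for $\Gamma>0$. The waves ${\rm in},{\rm w},1,2$ then have $\im k>0$ and are called right-going, and the other four are left-going. On $\Sigma$ we have $|\im k|\ge\mu\Gamma$, because $v_g$ is bounded near bounded parts of the real $k$ axis, and $|\im k_{\rm e,w}|\ge\mu$.

At a wall, a plane wave contributes $(A,E-vJ)\propto(1,h)$, with $h=u(v-u)$. Two different values of $u$ have the same $h$ only if their sum is $v$. But
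\begin{equation}
Q(u)-Q(v-u)=-4c^2v(2u-v), \label{wall}
\end{equation}
so two different roots never have the same $h$. The same identity gives $Q'(v/2)\neq0$, so $\dd h/\dd u=v-2u$ cannot vanish at a double root. Hence, for $\omega\neq0$, no nonzero solution made of two roots alone, or of one double root, satisfies the wall conditions.

A wave $j$ that hits a wall is reflected into the two returning waves $m,m'$ with amplitudes
\begin{equation}
R_{mj}=\frac{h_j-h_{m'}}{h_{m'}-h_m}. \label{R}
\end{equation}
At the upstream wall these are bounded on $\Sigma$. At the downstream wall they are $O(1/|\omega|)$, because $h_{3,4}=\mp v\omega/q+O(\omega^2)$.

\subsection{The horizon without walls}
\label{open}

We use two balance laws, both of which follow from Eq.~\eqref{AB} by differentiation. For real $\omega$, the norm flux $F=\im(A^*A'+2B^*J)$ is independent of $x$ and vanishes at a wall. For any $\omega$, the comoving energy density $e$ and its flux $f$,
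\begin{equation}
e=\tfrac12(|A'|^2+|B'|^2)+2c^2|A|^2,\qquad f=ve-\re(A'^*\mathcal DA+B'^*\mathcal DB),
\end{equation}
satisfy
\begin{equation}
2\Gamma e+f'=2v\,(c^2)'|A|^2\le0, \label{balance}
\end{equation}
where $(c^2)'$ is a nonpositive measure. At a wall $f=-\frac v2(|A'|^2+|B'|^2)$. A unit wave with real $k$ carries
\begin{equation}
F=4\varpi v_g/k^2,\qquad f=4(u-v)^2v_g.
\end{equation}
At real $\omega\ne0$ both fluxes are constant in a uniform region. Different real roots therefore contribute additively, and a single evanescent wave contributes nothing.

Call a solution on the whole line \emph{outgoing} if it is left-going for $x<-d$ and right-going for $x>0$. \emph{For $\Gamma\ge0$, every outgoing solution vanishes.} There are three cases.

For $\Gamma>0$ the solution decays at both ends, and integrating Eq.~\eqref{balance} gives $\int e\le0$.

For real $\omega\neq0$, the flux $f$ is nonincreasing, nonpositive upstream, and nonnegative downstream. It therefore vanishes identically. This removes the wave $p_1$ and forces $A=0$ on the support of $(c^2)'$. That support contains $x=0$, so the wave $p_2$ is absent too.

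For $\omega=0$, both $J$ and $E$ are constant, $A\to-4E/\kappa^2$ upstream, and $A=4E/q^2$ downstream. The function $|A'|^2/2-V|A|^2/2-4\re(E^*A)$ has derivative $-V'|A|^2/2\ge0$. Its upstream limit is $8|E|^2/\kappa^2$ and its downstream value is $-8|E|^2/q^2$. Hence $E=0$, so $A=0$ and the solution vanishes.

The first two cases also hold if the left-going condition is replaced by the upstream wall condition, since $f\le0$ there.

It follows that the horizon has a $4\times4$ scattering matrix $S(\omega)$. It maps the incoming amplitudes $({\rm in},{\rm w},3,4)$ to the outgoing ones $({\rm out},{\rm e},1,2)$, referred to $x=-d$ upstream and to $x=0$ downstream. This matrix is continuous and bounded on $\Sigma$, and analytic except at $\pm\om$.

\subsection{The secular function}

The walls return outgoing amplitudes to the horizon through $P=P_{\rm u}\oplus P_{\rm d}$, where
\begin{equation}
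(P_{\rm u})_{mj}=R_{mj}e^{i(k_m-k_j)(\Lu-d)},\qquad (P_{\rm d})_{mj}=R_{mj}e^{i(p_j-p_m)L}.
\end{equation}
Apart from the points $0$ and $\pm\om$, the eigenfrequencies in $\Sigma$ are the zeros of
\begin{equation}
G(\omega)=\det(1-SP).
\end{equation}
Since $G$ differs from the characteristic determinant of the boundary value problem by a nonvanishing analytic factor, the order of a zero is the algebraic multiplicity \cite{Naimark}. On $\Sigma$,
\begin{equation}
\|P_{\rm u}\|\le Ce^{-\mu\Gamma\Lu},\qquad \|P_{\rm d}\|\le\frac{C}{|\omega|}e^{-\mu\Gamma L},\qquad |G|\le\frac{C}{|\omega|^2}. \label{bounds}
\end{equation}

When both lengths are large, all growing modes lie in $\Sigma$, because $\Gm\to0$ as $\Lu,L\to\infty$. Suppose otherwise. By Eq.~\eqref{disk}, a sequence of eigenfrequencies would converge to a point with $\Gamma>0$. Near that point, the solutions in each uniform region split into a right-going and a left-going plane, which decay exponentially in opposite directions. By Eq.~\eqref{wall}, the plane of data allowed at a wall is transverse to both. Transported back to the horizon, it converges to the right-going plane on the downstream side and to the left-going plane on the upstream side. The normalized data of the eigenfunctions at $x=0$ would then accumulate at a nonzero outgoing solution, which does not exist.

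\section{Steady states at finite size}

\subsection{Counting negative-energy directions}

For real $A$ and $B$, the conserved energy is
\begin{equation}
\mathcal E=\int\dd x\left[\tfrac12(A'^2+B'^2)+2vAB'+2c^2A^2\right]=\int\dd x\left[\tfrac12(A'^2+VA^2)+2J^2\right].
\end{equation}
Let $n$ be its number of negative directions. The wall conditions on $B$ fix $\int J=v\int A$ and leave $J$ otherwise free. Thus $n$ is the negative index of $\int(A'^2+VA^2)+(4v^2/\ell)(\int A)^2$.

This form is a rank-one perturbation of the Dirichlet operator $\mathcal H=-\partial_x^2+V$. By Sturm's theorem, $\mathcal H$ has $n_0=qL/\pi+O(1)$ negative eigenvalues. If $\mathcal H$ is invertible, taking the Schur complement gives
\begin{equation}
n=\begin{cases}n_0,&D>0,\\ n_0-1,&D<0,\end{cases}\qquad D=1+\frac{4v^2}{\ell}(1,\mathcal H^{-1}1),
\end{equation}
and $\mathcal E$ is nondegenerate in both cases. For the step, solving $\mathcal Hw=1$ on each side and matching at $x=0$ gives
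\begin{align}
n_0&=\left\lfloor\frac1\pi\left[qL+\arctan\left(\frac q\kappa\tanh\kappa\Lu\right)\right]\right\rfloor,\\
(1,\mathcal H^{-1}1)&=\frac{\Lu-2X_{\rm u}}{\kappa^2}-\frac{L-2X_{\rm d}}{q^2}+\frac{(X_{\rm u}+X_{\rm d})^2}{\kappa\coth\kappa\Lu+q\cot qL},
\end{align}
where $X_{\rm u}=\kappa^{-1}\tanh(\kappa\Lu/2)$ and $X_{\rm d}=q^{-1}\tan(qL/2)$.

The Hamiltonian-Krein index theorem \cite{Kapitula,Lin} states that $n=k_r+2k_c+2k_i+k_0$. Here $k_r$ counts the frequencies on the positive imaginary axis and $k_c$ those in the open first quadrant. The integers $k_i,k_0$ are nonnegative, and $k_0=0$ when $\mathcal E$ is nondegenerate. Therefore \emph{there are at most $n$ growing modes, the black hole is stable if $n=0$, and it has a purely growing mode if $\mathcal E$ is nondegenerate and $n$ is odd.} In particular, every step with $qL\le\pi/2$ is stable.

These formulas can be evaluated by hand for the two main examples of Ref.~\cite{HBF}, both of which have $\mathfrak m_{\rm u}=0.5$, $\Lu=L$, and $n_0=8$. For $\mathfrak m_{\rm d}=1.1$ and $\ell=120$ we get $D\simeq-1.7$ and $n=7$, which explains the purely imaginary frequency reported there. For the stable example $\mathfrak m_{\rm d}=1.5$, $\ell=67$, we get $D\simeq0.25$ and $n=8$, which is even, as it must be.

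\subsection{Stability despite negative energy}
\label{windows}

\emph{There are stable black holes with arbitrarily large $n$.} To see this, fix $v$ and $\ell$ such that $2v^2\ell^2/\pi^2$ is not a sum of two positive squares. Take the step with $\cd\to0$ and $\Lu\to0$.

Then $c^2\to0$ in $L^2$. The resolvent at $c\equiv0$ maps $L^2$ to $L^\infty$, so the resolvents converge in norm. The limiting frequencies are $\pm(j^2\pi^2/\ell^2-v^2)/2$, with $j=1,2,\ldots$, and they are nonzero and simple. Finitely many lie in the disk \eqref{disk}. They remain simple for small $\cd$ and $\Lu$, and the symmetry $\omega\to\omega^*$ keeps them real. The black hole is then stable, with $n=2\lfloor v\ell/\pi\rfloor$.

Counting negative directions thus cannot decide the fate of long condensates. We turn to the zeros of $G$.

\section{Black hole lifetimes}
\label{life}

Let $\varphi$ be the real solution of $\varphi''=V\varphi$ that equals $e^{\kappa x}$ for $x<-d$, and write $\varphi=\mathcal A\sin(qx+\delta)$ for $x>0$, with $\mathcal A>0$. Define
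\begin{equation}
I=\int_{-\infty}^0\varphi\,\dd x+\frac{\varphi'(0)}{q^2},\qquad
K=\frac{(1-\cd)\,q^2\mathcal A}{8v(1+v)|I|},\qquad
T=\left(\frac1{v+\cd}+\frac{v}{v^2-\cd^2}\right)L.
\end{equation}
We show below that $I\ne0$. The time $T$ is that of the fastest low-frequency round trip between the horizon and the downstream wall. For the step,
\begin{equation}
\tan\delta=\frac q\kappa,\qquad K=\frac{(v^2-\cd^2)^{3/2}}{v}\sqrt{\frac{(1-v)(1-\cd)}{(1+v)(1+\cd)}}.
\end{equation}
Let $W$ be the Lambert function, $W(z)e^{W(z)}=z$, and let $m_*=\max_{y>0}(\sin y)/\sqrt y\simeq0.851$.

\emph{For any fixed $r>0$, as $L\to\infty$ and uniformly in $\Lu\ge rL$,}
\begin{equation}
\tau=\frac{T}{2\Lambda+o(1)},\qquad
\Lambda=\max\left\{W\big(KT|\sin(qL+\delta)|\big),\ \ln\big(m_*K\sqrt{\alpha L}\big)\right\}. \label{law}
\end{equation}

If $qL+\delta$ stays away from the multiples of $\pi$, this gives $\tau\sim T/(2\ln L)$. At the resonant lengths $qL+\delta\in\pi\mathbb Z$ it gives $\tau\sim T/\ln L$. The lifetime thus has narrow peaks, spaced by $\pi/q$, at which it doubles. It is asymptotically independent of the upstream length.

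\subsection{Scattering at zero frequency}

Consider a solution at $\omega=0$ whose only incoming amplitudes are $a_3$ and $a_4$. The constants $(J,E)$ equal $a_{\rm out}(v-1,v^2-1)$ upstream and $a_1(v+\cd,v^2-\cd^2)+a_2(v-\cd,v^2-\cd^2)$ downstream. So $a_1$ and $a_2$ are multiples of $a_{\rm out}$, with
\begin{equation}
a_1=\frac{(1-v)(1-\cd)}{2\cd(v+\cd)}\,a_{\rm out}.
\end{equation}
Next we integrate $(\varphi A'-\varphi'A)'=4E\varphi$ over $x<0$. We use $4E=-\kappa^2a_{\rm out}$, and $A=4E/q^2+a_3e^{-iqx}+a_4e^{iqx}$ for $x>0$. The result is
\begin{equation}
\kappa^2I\,a_{\rm out}=q\mathcal A\,(a_3e^{i\delta}+a_4e^{-i\delta}).
\end{equation}
Since $S(0)$ exists, $a_3$ and $a_4$ are arbitrary, and so $I\neq0$. For $j={\rm out},1,2$ we obtain
\begin{equation}
S_{j3}=b_je^{i\delta}+O(\omega),\qquad S_{j4}=b_je^{-i\delta}+O(\omega), \label{rankone}
\end{equation}
with real constants $b_j$. As $h_1(0)=-\cd(v+\cd)$, they satisfy $q|h_1(0)b_1|/v=K$.

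\subsection{The fastest growing mode}

For large $L$ we have $\frac12\ln L-C\le\Lambda\le\ln L$. It therefore suffices to locate the zeros of $G$ in the part of $\Sigma$ where $\Gamma T\ge\frac13\ln L$. In this region $\|P_{\rm u}\|\to0$ by Eq.~\eqref{bounds}.

For a sufficiently small fixed $\gamma>0$, the same bounds give $\|P_{\rm d}\|\to0$ wherever $|\omega|\ge L^{-\gamma}$. If $|\omega|\le L^{-\gamma}$, Eq.~\eqref{roots} gives $\|P_{\rm d}\|\le CLe^{-\Gamma T[1-o(1)]}$, which tends to zero for $\Gamma T\ge2\ln L$. In both cases $G\to1$. We are left with
\begin{equation}
|\omega|\le L^{-\gamma},\qquad \tfrac13\ln L\le\Gamma T\le2\ln L, \label{region}
\end{equation}
and all the following estimates are uniform there.

Eliminating the upstream block gives $G=[1+o(1)]\det(1-\tilde SP_{\rm d})$, with
\begin{equation}
\tilde S=S_{\rm dd}+S_{\rm du}P_{\rm u}(1-S_{\rm uu}P_{\rm u})^{-1}S_{\rm ud}.
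\end{equation}
All entries of $P_{\rm u}$ except $({\rm in},{\rm out})$ are exponentially small in $L$. That entry is $o(1)$ and multiplies the row $S_{{\rm out},m}$, which has the form \eqref{rankone}. Hence $\tilde S$ also has the form \eqref{rankone}, with $b_j$ replaced by $\tilde b_j=b_j+o(1)$. In particular, $\det\tilde S=O(\omega)$.

For the downstream wall, Eq.~\eqref{R} gives
\begin{equation}
R_{3j}=\frac{qh_j}{2v\omega}+O(1),\qquad R_{4j}=-\frac{qh_j}{2v\omega}+O(1),\qquad \det R=\frac{h_2-h_1}{h_4-h_3}=O(1/\omega).
\end{equation}
Put $\Delta=(p_4-p_3)/2$ and $\Theta_j=p_j-(p_3+p_4)/2$. By Eq.~\eqref{roots}, $L\,\im\Delta=O(|\omega|\Gamma L)=o(1)$ and $L\,\im\Theta_1=\Gamma T+o(1)$. Also $|e^{i\Theta_2L}|=o(|e^{i\Theta_1L}|)$, because the wave $p_2$ is slower than $p_1$. Expanding the $2\times2$ determinant, we find
\begin{align}
\det(1-\tilde SP_{\rm d})&=1-\sum_{j=1,2}e^{i\Theta_jL}\left[\frac{iqh_j\tilde b_j}{v\omega}\sin(\Delta L+\delta)+O(1)\right]+O\big(e^{i(\Theta_1+\Theta_2)L}\big)\nonumber\\
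&=1+[1+o(1)]\,g(\omega)+o(1), \label{gain}
\end{align}
where
\begin{equation}
g(\omega)=\pm\frac{iK}{\omega}\,e^{i\Theta_1L}\sin(qL+\delta-y),\qquad y=(q-\Delta)L=\alpha\omega^2L\,[1+o(1)].
\end{equation}
The sign is fixed and plays no role. We abbreviate $s=\sin(qL+\delta)$.

We first bound the growth rates from above. Since $\im y=o(1)$, we have
\begin{equation}
|\sin(qL+\delta-y)|\le[1+o(1)]|s|+|\sin y|,\qquad \frac{|\sin y|}{|\omega|}\le[m_*+o(1)]\sqrt{\alpha L}.
\end{equation}
For $|\omega|\le L^{-3/4}$, the ratio $|\sin y|/|\omega|$ is $o(\sqrt L)$. For $|\omega|\ge L^{-3/4}$, the ratio $|s|/|\omega|$ is $o(|s|/\Gamma)$. Consequently
\begin{equation}
|g|\le[1+o(1)]\,Ke^{-\Gamma T}\max\left\{|s|/\Gamma,\ m_*\sqrt{\alpha L}\right\}.
\end{equation}
If $\Gamma T\ge\Lambda+\epsilon$ for a fixed $\epsilon>0$, the right side is at most $e^{-\epsilon}+o(1)$, and \eqref{gain} cannot vanish. Thus $\Gm T\le\Lambda+o(1)$.

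To find a zero at this height, set $\omega=\xi_0+(i\Lambda+z)/T$ with $|z|\le4$, and choose $\xi_0$ according to which term gives the maximum in Eq.~\eqref{law}.

If it is the first, take $\xi_0=0$. Then $KT|s|=\Lambda e^\Lambda\ge\mu\sqrt L$, while $y=O(\ln^2L/L)=o(|s|)$. So $g=\pm e^{iz}+o(1)$.

If it is the second, then $KT|s|\le\Lambda e^\Lambda$ implies $s=o(1)$. Take $\xi_0=\sqrt{y_*/(\alpha L)}$, where $y_*$ maximizes $(\sin y)/\sqrt y$. Then $y=y_*+o(1)$, and $g=e^{i(\vartheta+z)}+o(1)$ with a real phase $\vartheta$ that depends on $L$.

In both cases \eqref{gain} is uniformly close to a function $1+e^{i(\vartheta+z)}$, which has a simple real zero with $|z|\le\pi$. By Rouch\'e's theorem, $G$ has a zero with $\im z=o(1)$. This proves Eq.~\eqref{law}.

\section{The total growth rate and the Hawking spectrum}
\label{sum}

For $0<\omega<\om$, let hats denote amplitudes normalized to $|F|=1$. The spectra of positive-norm quanta spontaneously emitted by the isolated horizon and by the isolated downstream wall are $N_{\rm H}=|\hat S_{{\rm out},4}|^2+|\hat S_{14}|^2$ and $N_{\rm W}=|\hat R_{32}|^2$. Conservation of $F$ gives $|\hat S_{24}|^2=1+N_{\rm H}$ and $|\hat R_{42}|^2=1+N_{\rm W}$. It also shows that $\hat R$ belongs to $U(1,1)$, so that
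\begin{equation}
N_{\rm W}=\left|\frac{R_{32}R_{41}}{\det R}\right|=\left|\frac{(h_2-h_4)(h_1-h_3)}{(h_4-h_3)(h_2-h_1)}\right|>0. \label{NW}
\end{equation}
We extend both spectra to negative $\omega$ as even functions.

\emph{Let $\Lu\to\infty$ with $\Lu/L$ bounded. For every continuous function $\chi$, the eigenfrequencies $\Omega$, counted with multiplicity, satisfy}
\begin{equation}
\sum_{\im\Omega>0}\chi(\re\Omega)\,\im\Omega\ \longrightarrow\ \int_{-\om}^{\om}\frac{\dd\omega}{4\pi}\,\chi(\omega)\ln\big[(1+N_{\rm H})(1+N_{\rm W})\big]. \label{sumrule}
\end{equation}
\emph{Moreover, the number of growing modes lies between two positive multiples of $L$.}

For $\chi=1$ the limit is $\int_0^{\om}(\dd\omega/2\pi)\ln[(1+N_{\rm H})(1+N_{\rm W})]$. This has the familiar form of a bosonic vacuum decay rate \cite{Nikishov}, summed over the two emitters. Expanding the logarithm gives a relation of the golden-rule type found for the open laser \cite{Coutant,Finazzi}. Such an expansion always fails at low frequency, where the spectra diverge as $1/\omega$.

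\subsection{Reduction to real frequencies}

By Eq.~\eqref{disk} and approximation, we may take $\chi$ smooth and supported in $(-8,8)$. Write $\omega=\xi+i\Gamma$ and set $\Psi=\chi(\xi)\,\Gamma\,\theta(\Gamma)$, where $\theta$ is smooth, equal to $1$ on $[0,\eta/2]$, and zero near $\eta$. Green's formula gives
\begin{equation}
2\pi\sum_{\im\Omega>0}\Psi(\Omega)=\int\dd\xi\,\chi\ln|G(\xi)|+\iint_\Sigma\ln|G|\,\nabla^2\Psi. \label{green}
\end{equation}
The real zeros of $G$ and the points $0,\pm\om$ give only logarithmic singularities of $\ln|G|$. They add no terms, because $\Psi$ vanishes on the axis.

The last integral tends to zero. For $\Gamma\ge\epsilon$, Eq.~\eqref{bounds} shows that $G\to1$ uniformly. To treat $\Gamma<\epsilon$, note that $\ln|\omega^2G/C|$ is subharmonic and nonpositive, and bounded below at $3i\eta/4$. Apply the Poisson inequality at that point, in the part of $\Sigma$ above a line of constant $\Gamma\le\eta/2$. The Poisson kernel has a uniform positive lower bound over the support of $\chi$. So the integral of $|\ln|G||$ along that part of the line is bounded, uniformly in $\Gamma$ and in the lengths. As $\nabla^2\Psi=\Gamma\chi''$ near the axis, the layer $\Gamma<\epsilon$ contributes $O(\epsilon^2)$.

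Since $\Gm\to0$, the left side of Eq.~\eqref{green} is eventually $2\pi$ times that of Eq.~\eqref{sumrule}. The bound $|G|\le C/\xi^2$ then shows that the $\epsilon$-neighborhoods of $0$ and $\pm\om$ carry a total growth rate of at most $C\epsilon|\ln\epsilon|+o(1)$. By this and the spectral symmetry, it remains to find the limit of $\int\chi\ln|G|$ for $\chi$ supported in a compact interval $\mathcal I$ of $(0,\om)$ or of $(\om,8)$.

\subsection{Control of the logarithm}
\label{control}

We first show that $|S_{\rm out,in}R_{\rm in,out}|<1$ on $\mathcal I$. Let $f_{\rm in}>0>f_{\rm out}$ be the energy fluxes of the unit waves. Equation \eqref{balance}, applied to a wave sent at the horizon from upstream, gives $|S_{\rm out,in}|^2|f_{\rm out}|\le f_{\rm in}$. Since $f<0$ at a wall, we also have $|R_{\rm in,out}|^2f_{\rm in}<|f_{\rm out}|$. The claim follows by multiplication.

Above $\mathcal I$,
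\begin{equation}
G=1-S_{\rm out,in}R_{\rm in,out}\,e^{i(k_{\rm in}-k_{\rm out})(\Lu-d)}+O(e^{-\mu\Gamma L})+o(1).
\end{equation}
So there is a constant $Y\ge1$ such that, for large sizes,
\begin{equation}
|G|\ge\mu\qquad\text{for }\xi\in\mathcal I,\quad Y/L\le\Gamma\le\eta. \label{floor}
\end{equation}

For $\xi\in\mathcal I$, the function $z\mapsto G(\xi+z/L)$ is analytic and uniformly bounded in $|z|\le4Y$, because $\Lu/L$ is bounded. It is bounded away from zero at $z=iY$. By Jensen's formula it has a bounded number of zeros in $|z|\le3Y$. After these are divided out, Harnack's inequality bounds the logarithm of the modulus in $|z|\le2Y$. Covering $\mathcal I$ with intervals of length $2/L$, we conclude that
\begin{equation}
\int_{\mathcal I}\dd\xi\,(\ln|G|)^2\le C. \label{L2}
\end{equation}

\subsection{Averaging the phases}

Let $\mathcal I\subset(0,\om)$. Dropping the evanescent waves changes $G$ by $o(1)$. What remains is $\det(1-\mathcal NZ)$, on the six channels $({\rm out},1,2,{\rm in},3,4)$. Here
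\begin{equation}
\mathcal N=\begin{pmatrix}0&\hat S\\ \hat R&0\end{pmatrix}
\end{equation}
contains the propagating entries for the horizon and both walls, and the diagonal matrix $Z$ contains the six phases of propagation.

Split the channels into the four of positive norm and the two of negative norm, $2$ and $4$, and call the corresponding blocks $\mathcal N_{\pm\pm}$ and $Z_\pm$. Conservation of $F$ says that $\mathcal N$ preserves a form of signature $(4,2)$. Exchanging the inputs and outputs of the negative-norm channels (the Potapov-Ginzburg transform \cite{Azizov}) therefore gives a unitary matrix,
\begin{equation}
U=\begin{pmatrix}\mathcal N_{++}-\mathcal N_{+-}\mathcal N_{--}^{-1}\mathcal N_{-+}&\ \ \mathcal N_{+-}\mathcal N_{--}^{-1}\\ -\mathcal N_{--}^{-1}\mathcal N_{-+}&\mathcal N_{--}^{-1}\end{pmatrix}.
\end{equation}
Block row operations yield
\begin{equation}
|\det(1-\mathcal NZ)|=|\det\mathcal N_{--}|\,|\det(1-U\tilde Z)|,\qquad \tilde Z={\rm diag}(Z_+,Z_-^{-1}), \label{PG}
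\end{equation}
where $|\det\mathcal N_{--}|=|\hat S_{24}\hat R_{42}|=[(1+N_{\rm H})(1+N_{\rm W})]^{1/2}$. For $\mathcal I\subset(\om,8)$ only four channels propagate, all of positive norm, and Eq.~\eqref{PG} holds without the first factor. We must show that the logarithm of the second factor averages to zero.

The phases in $\tilde Z$ are the lengths $\Lu-d$ or $L$ multiplied by
\begin{equation}
k_{\rm in},\quad -k_{\rm out},\quad p_1,\quad -p_3,\quad -p_2,\quad p_4.
\end{equation}
Each of these equals ${\rm sgn}(\varpi v_g)\,k$. On a real branch, $\dd^2\varpi/\dd k^2$ has the sign of $\varpi$, and $\dd^2k/\dd\omega^2=-v_g^{-3}\,\dd^2\varpi/\dd k^2$. Hence \emph{all six phases are strictly concave functions of the frequency}, and they cannot cancel one another along any closed path.

For $j\ge1$, the trace of $(U\tilde Z)^j$ is a finite sum of terms $a(\xi)e^{i\phi(\xi)}$. The amplitudes $a$ are smooth and independent of the lengths, and $\phi''\le-\mu\min(\Lu-d,L)$. Van der Corput's lemma \cite{Stein} bounds the integral of each term against $\chi$ by a constant times $(\min|\phi''|)^{-1/2}$. Thus, for every fixed $0<\lambda<1$,
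\begin{equation}
\int\dd\xi\,\chi\ln|\det(1-\lambda U\tilde Z)|=-\re\sum_{j\ge1}\frac{\lambda^j}{j}\int\dd\xi\,\chi\,{\rm tr}\,(U\tilde Z)^j\longrightarrow0.
\end{equation}

To remove $\lambda$, put $\lambda=1-\epsilon^2$ and compare $\ln|G|$ with $\ln|\det\mathcal N_{--}\det(1-\lambda U\tilde Z)|$. Where $|G|\ge\epsilon$, they differ by $O(\epsilon)+o(1)$. By Eq.~\eqref{L2}, the remaining set has measure at most $C/\ln^2\epsilon$. The integral of the first logarithm over that set is $O(1/|\ln\epsilon|)$, by the Cauchy-Schwarz inequality. The same bound holds for the second, which is pointwise $O(|\ln\epsilon|)$. Taking the large-size limit and then $\epsilon\to0$ proves Eq.~\eqref{sumrule}.

Finally, by Eqs.~\eqref{sumrule} and \eqref{NW}, the modes above a fixed interval $\mathcal I\subset(0,\om)$ have a total growth rate bounded away from zero. By Eq.~\eqref{floor}, each contributes less than $Y/L$, so there are at least $\mu L$ of them. The upper bound on the number of growing modes is $n\le qL/\pi+O(1)$.

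\section{The end of the stability windows and quantum depletion}
\label{end}

\emph{For each $v$ and each admissible profile there is a finite $L_*$ such that the black hole is unstable for all $L>L_*$ and all $\Lu$.}

Suppose there were a sequence of stable configurations with $L\to\infty$. Passing to a subsequence, we have one of three cases. If $\Lu\ge L$, Eq.~\eqref{law} gives a contradiction. If $\Lu\le L$ and $\Lu\to\infty$, Eq.~\eqref{sumrule} does.

If $\Lu$ is bounded, we regard the upstream wall as part of the horizon. By the wall version of the result in Sec.~\ref{open}, the two together have a $2\times2$ scattering matrix $S$ from $(3,4)$ to $(1,2)$. It is analytic near a rectangle above any compact $\mathcal I\subset(0,\om)$, it conserves $F$ on the real axis, and it depends continuously on $\Lu\ge d$. The argument of Sec.~\ref{sum} now applies in that rectangle to $G=\det(1-SP_{\rm d})$, with the four downstream channels only and with Eq.~\eqref{floor} following directly from Eq.~\eqref{bounds}. Since $|\hat S_{24}|\ge1$, for smooth $\chi\ge0$ supported in $\mathcal I$ it gives
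\begin{equation}
\sum_{\im\Omega>0}\Psi(\Omega)\ge\int\frac{\dd\omega}{4\pi}\,\chi\ln(1+N_{\rm W})-o(1).
\end{equation}
For $\chi\not\equiv0$ the right side is eventually positive by Eq.~\eqref{NW}, which is again a contradiction.

No choice of quantum state avoids this instability. Let $\Omega$ have the largest growth rate, let $\Phi_{\Omega^*}$ be a mode of the conjugate frequency, and define $\hat b=\int\dd x\,\Phi_{\Omega^*}^\dagger\sigma_3\hat\Phi$. Then $\hat b(t)=e^{-i\Omega t}\hat b(0)$. The mode has zero norm, so $[\hat b,\hat b^\dagger]=0$. The Hermitian and anti-Hermitian parts of $\hat b$ are then commuting field quadratures, and no normalizable state is annihilated by $\hat b$. On the other hand, $\langle\hat b^\dagger\hat b\rangle$ is at most a constant times $\delta N+1$, where $\delta N=\int\dd x\,\langle\hat\psi^\dagger\hat\psi\rangle$ is the number of depleted atoms. In every state of finite initial depletion, therefore,
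\begin{equation}
\delta N(t)+1\ge C_0\,e^{t/\tau},
\end{equation}
with a constant $C_0>0$ that depends on the state and the configuration. For $L>L_*$, Bogoliubov theory has no stationary state of finite depletion.

\section{Summary and final remarks}

Steady-state black holes between hard walls exist, even with many negative-energy modes, but at fixed flow parameters they exist only up to a finite supersonic length. In long condensates the lifetime follows Eq.~\eqref{law}, whose oscillation with $L$ comes from the interference of the two short waves that return from the downstream wall.

The infinite system is approached in a singular way. The lifetime diverges, as the stability of the open horizon suggests. At the same time, the number of growing modes increases in proportion to $L$, and their total rate tends to the nonzero constant of Eq.~\eqref{sumrule}. The Hawking spectrum can thus be read from the complex frequencies of a closed system, once the explicit wall contribution \eqref{NW} is removed.

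Our proof gives no numerical value for $L_*$, and Sec.~\ref{windows} shows that it cannot be bounded uniformly in the Mach numbers. Equations \eqref{law} and \eqref{sumrule} are asymptotic, and we do not claim that they are accurate at the sizes simulated in Ref.~\cite{HBF}. All the results concern the linear theory with constant density and Dirichlet walls. Absorbing ends and the backreaction of the growing modes remain to be studied.

\begin{thebibliography}{99}
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Unruh} W. G. Unruh, Phys. Rev. Lett. \textbf{46}, 1351 (1981).
\bibitem{Nova} J. R. Mu\~noz de Nova, K. Golubkov, V. I. Kolobov, and J. Steinhauer, Nature \textbf{569}, 688 (2019).
\bibitem{Kolobov} V. I. Kolobov, K. Golubkov, J. R. Mu\~noz de Nova, and J. Steinhauer, Nat. Phys. \textbf{17}, 362 (2021).
\bibitem{Macher} J. Macher and R. Parentani, Phys. Rev. A \textbf{80}, 043601 (2009).
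\bibitem{Recati} A. Recati, N. Pavloff, and I. Carusotto, Phys. Rev. A \textbf{80}, 043603 (2009).
\bibitem{Larre} P.-\'E. Larr\'e, A. Recati, I. Carusotto, and N. Pavloff, Phys. Rev. A \textbf{85}, 013621 (2012).
\bibitem{HBF} C. C. Holanda Ribeiro, S.-S. Baak, and U. R. Fischer, \emph{On the existence of steady-state black hole analogues in finite quasi-one-dimensional Bose-Einstein condensates}, arXiv:2103.05015.
\bibitem{Garay} L. J. Garay, J. R. Anglin, J. I. Cirac, and P. Zoller, Phys. Rev. A \textbf{63}, 023611 (2001).
\bibitem{Barcelo} C. Barcel\'o, A. Cano, L. J. Garay, and G. Jannes, Phys. Rev. D \textbf{74}, 024008 (2006), arXiv:gr-qc/0603089.
\bibitem{Corley} S. Corley and T. Jacobson, Phys. Rev. D \textbf{59}, 124011 (1999).
\bibitem{Coutant} A. Coutant and R. Parentani, Phys. Rev. D \textbf{81}, 084042 (2010), arXiv:0912.2755.
\bibitem{Finazzi} S. Finazzi and R. Parentani, New J. Phys. \textbf{12}, 095015 (2010), arXiv:1005.4024.
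\bibitem{Michel} F. Michel and R. Parentani, Phys. Rev. D \textbf{88}, 125012 (2013).
\bibitem{Kulikovskii} A. G. Kulikovskii, J. Appl. Math. Mech. \textbf{30}, 180 (1966).
\bibitem{Kottos} T. Kottos and U. Smilansky, Ann. Phys. (N.Y.) \textbf{274}, 76 (1999).
\bibitem{Barra} F. Barra and P. Gaspard, \emph{Transport and dynamics on open quantum graphs}, arXiv:cond-mat/0107285.
\bibitem{Naimark} M. A. Naimark, \emph{Linear Differential Operators}, Part I (Ungar, New York, 1967).
\bibitem{Kapitula} T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D \textbf{195}, 263 (2004).
\bibitem{Lin} Z. Lin and C. Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, arXiv:1703.04016.
\bibitem{Nikishov} A. I. Nikishov, Nucl. Phys. B \textbf{21}, 346 (1970).
\bibitem{Azizov} T. Ya. Azizov and I. S. Iokhvidov, \emph{Linear Operators in Spaces with an Indefinite Metric} (Wiley, Chichester, 1989).
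\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.
\end{thebibliography}

\end{document}
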